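\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Projectivity of the moduli of K\"ahler-Einstein Fano varieties]{Projectivity of the moduli space of smoothable K\"ahler-Einstein Fano varieties via an $L^2$-estimate}
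\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Li, Wang and Xu that the moduli space $\mM$ of K\"ahler-Einstein Fano manifolds is quasi-projective, including the existence of a canonical continuous metric on the CM line bundle over the proper moduli space $\oM$. H\"ormander's $L^2$-estimate shows that the curvature of this metric is strictly positive at every point, also on the boundary. As a consequence, the CM line bundle is ample on all of $\oM$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a moduli space of polarized manifolds is quasi-projective depends on the geometry of the manifolds. Viehweg \cite{Vie95} showed that it is when their canonical bundles are nef, whereas Koll\'ar \cite{Kol06} found counterexamples among uniruled manifolds. Canonical metrics supply a natural candidate for a polarization. Fujiki and Schumacher \cite{FS90} realized the Weil-Petersson form as the curvature of a determinant line bundle, and Tian \cite{Tia97} introduced its version for singular families, the CM line bundle $\lambda_\CM$.

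Let $\mM$ be the moduli space of K\"ahler-Einstein Fano manifolds with a fixed Hilbert polynomial. It is an open subset of the proper moduli space $\oM$ of smoothable K-polystable Fano varieties, constructed in \cite{LWX19} (see also \cite{Oda15}). The purpose of this note is to give a simpler proof of the following two theorems.

\begin{thm}\label{t-metric}
The CM line bundle descends to a $\QQ$-line bundle $\Lambda_\CM$ on $\oM$. The K\"ahler-Einstein metrics of the varieties parametrized by $\oM$ define a continuous Hermitian metric $h_\DP$ on $\Lambda_\CM$. Its curvature $\omega_\WP$ is a positive current which extends the Weil-Petersson current of $\mM$.
\end{thm}

\begin{thm}\label{t-ample}
$\Lambda_\CM$ is ample on $\oM$, and in particular nef and big. The normalization $\nu:\oM^{\rm n}\to\oM$ is an isomorphism over $\mM$, and $|\nu^*(k\Lambda_\CM)|$ embeds $\mM$ for all large $k$ such that $k\Lambda_\CM$ is Cartier. Thus $\mM$ is quasi-projective.
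\end{thm}

Except for ampleness on the whole of $\oM$, these are the main results of Li, Wang and Xu \cite{LWX18}. They obtain continuity from a computation of degenerating fibre integrals, based on toroidal reduction and inversion of adjunction. They establish strict positivity only along subvarieties that meet $\mM$, and so they also need an embedding criterion which rests on the theory of augmented base loci. Ampleness on $\oM$ was proved later by Xu and Zhuang \cite{XZ20}, building on Codogni and Patakfalvi \cite{CP21}, and it holds on all K-moduli spaces by \cite{LXZ22}. The proof in \cite{XZ20} uses reduced uniform K-stability, Harder-Narasimhan filtrations, twisted families and a strengthened ampleness lemma. It does not produce the metric.

We use none of these tools. Instead we prove the following statement, from which ampleness follows at once by the Nakai-Moishezon criterion.

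\begin{thm}\label{t-strict}
Every point of $\oM$ has a neighborhood $U$ with a holomorphic map $g:U\to\CC^r$ with finite fibres such that $\omega_\WP\ge dd^c|g|^2$ on $U$.
\end{thm}

The idea is as follows. Embed a K\"ahler-Einstein Fano manifold by an orthonormal basis of $H^0(-mK_X)$, and deform it with Kodaira-Spencer form $A$. By H\"ormander's estimate, the basis can follow the deformation with speed at most $C\|A\|_{L^2}$. By the partial $C^0$-estimate, the same is then true of the Hilbert point, with $C$ independent of $X$. Hence regular functions on $\oM$ have locally bounded gradient for the Weil-Petersson metric, right up to the boundary. This is Theorem \ref{t-strict}, and no analysis on families of singular varieties is involved. Continuity, in turn, comes from conservation of mass: the volume form defined by the Hermitian metric on $-K_X$ is close to $\omega^n$, whose total mass is fixed.

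We run the argument with the twisted K\"ahler-Einstein metrics of Aubin's continuity path. These exist on every K-semistable Fano manifold and vary smoothly even when there are automorphisms. In particular, we need not assume that $\mM$ is dense in $\oM$.

The substantial results that we quote are the existence of $\oM$ (Theorem \ref{t-moduli}), standard facts on K\"ahler-Einstein metrics (Theorem \ref{t-KE}), and the partial $C^0$-estimate (Theorem \ref{t-C0}). None of them concerns positivity of $\lambda_\CM$, and no result of \cite{LWX18} is used.

Several ideas are borrowed. The metric $h_\DP$ and the method of descent are those of \cite{LWX18}, and the description by the Ding functional is Berman's \cite{Ber16}. The infimum of that functional is approximated by twisted metrics also in \cite{AB22}. Comparison of total masses was used for the energy term in \cite{Li17,SSY16,LWX18}, and a remark in \cite[Section 5]{LWX18} suggests using volume convergence to prove continuity. That almost K\"ahler-Einstein manifolds have K\"ahler-Einstein limits is known from \cite{TW15,JWZ17}. Lemma \ref{l-curv} is Schumacher's computation \cite{Sch12}. H\"ormander's estimate is applied to derivatives of sections as in Berndtsson's work on direct images \cite{Bern09}, and the use of the Grassmannian parallels Koll\'ar's ampleness lemma \cite{Kol90}. What appears to be new is the uniform estimate of Lemma \ref{l-lift} and its consequence, Theorem \ref{t-strict}.

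Section \ref{s-pre} collects the background. In Section \ref{s-C0} we prove a convergence result for almost K\"ahler-Einstein manifolds, and in Section \ref{s-descend} we use it to construct $(\Lambda_\CM,h_\DP)$ and prove continuity. Theorems \ref{t-metric} and \ref{t-strict} are proved in Section \ref{s-WP}, and Theorem \ref{t-ample} in Section \ref{s-proj}.

\section{Preliminaries}\label{s-pre}

We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$ and denote the unit disk by $\Delta$. Limits and neighborhoods refer to the analytic topology.

\subsection{Plurisubharmonic functions on complex spaces}

A continuous function on a reduced complex space is \emph{plurisubharmonic} (psh) if its pull-back by every holomorphic disk is subharmonic. By \cite[Theorem 5.3.1]{FN80}, this is the same as being locally the restriction of a psh function under an embedding into $\CC^r$. An inequality $dd^cu\ge dd^cu'$ means that $u-u'$ is psh.

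\begin{lem}\label{l-psh}
Let $f:Y\to U$ be a holomorphic map of reduced complex spaces such that every compact subset of $U$ lies in the image of a compact subset of $Y$. Let $v$ be a continuous function on $U$. If $v\circ f$ is psh outside a nowhere dense analytic subset of $Y$, then $v$ is psh.
\end{lem}

\begin{proof}
After resolving singularities, $Y$ is smooth, and $v\circ f$ is psh on $Y$ by the Riemann extension theorem. Let $\xi:\Delta\to U$ be holomorphic. Take nonzero $t_j\to0$ and lift the points $\xi(t_j)$ to a compact subset of $Y$. The analytic set $\{(y,t): f(y)=\xi(t)\}$ then has a point over $t=0$ which is a limit of points with $t\ne0$. So it contains a holomorphic arc of the form $w\mapsto(y(w),w^k)$. Thus $v(\xi(w^k))$ is subharmonic, and $v\circ\xi$ satisfies the sub-mean value inequality on small circles about $0$. The same applies at every point of $\Delta$.
\end{proof}

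\subsection{The moduli space}

Fix the dimension $n$ and the Hilbert polynomial $\chi(k)=h^0(-kK_X)$, and put $V=(-K_X)^n$. Fix a sufficiently divisible $m$, and put $N=\chi(m)$ and $G=\mathrm{SL}(N)$. Let $\Hilb$ be the corresponding Hilbert scheme of $\PP^{N-1}$. For a fixed $d\gg0$, the map $z\mapsto I_d(z)$ to the degree $d$ part of the ideal embeds $\Hilb$ in a Grassmannian $\Gr$. We give the spaces of polynomials and $\Gr$ their standard Hermitian metrics.

Inside the closure of the locus of Fano manifolds embedded by $|-mK|$, let $Z$ be the open set of K-semistable $\QQ$-Fano varieties embedded by $|-mK|$. We give $Z$ its reduced structure and write $X_z$ for the variety with Hilbert point $z$. The subset $Z^\circ\subset Z$ where $X_z$ is smooth is open and dense. It is smooth, because Fano manifolds are unobstructed. The seminormalization $Z^*\to Z$ is a finite homeomorphism, and we identify the points of the two spaces. The universal family $\cX\to Z^*$ is $\QQ$-Gorenstein, and $-mK_{\cX/Z^*}\cong\cO(1)$ locally over $Z^*$.

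\begin{thm}[{\cite[Theorem 1.3]{LWX19}}]\label{t-moduli}
There is a good quotient $q:Z^*\to\oM$ for the action of $G$, and $\oM$ is a proper scheme. The closed orbits, one in each fibre of $q$, are those of the K-polystable varieties.
\end{thm}

The open subset $\mM\subset\oM$ is the complement of $q(Z\setminus Z^\circ)$. The next lemma allows us to ignore the seminormalization.

\begin{lem}\label{l-coord}
Every affine open set $U_0\subset\oM$ has a finite morphism $g:U_0\to\CC^r$ such that $g\circ q$ is regular on $q^{-1}(U_0)$, viewed as an open subset of $Z$. In particular, $g\circ q$ extends locally to a holomorphic map on $\Gr$.
\end{lem}

\begin{proof}
The set $q^{-1}(U_0)\subset Z^*$ is affine, with ring $R^*$ say. By Chevalley's theorem its image in $Z$ is affine too, with ring $R$, and $R^*$ is finite over $R$. Since $G$ is reductive, $\cO(U_0)=(R^*)^G$ is finite over the finitely generated algebra $R^G$. Take generators of $R^G$ as the components of $g$.
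\end{proof}

\subsection{Deligne pairings and the Ding functional}

We write Hermitian metrics additively: given a local generator $e$, a metric is the function $-\log|e|^2$. A metric $\vp$ on $-K_X$ has curvature $\omega_\vp=dd^c\vp$ and defines a volume form $e^{-\vp}$ on $X^\reg$.

The CM line bundle is the negative of a Deligne pairing with $n+1$ entries \cite{PRS08}:
\[
\lambda_\CM=-\la -K_{\cX/Z^*},\dots,-K_{\cX/Z^*}\ra .
\]
A metric $\vp$ on $-K$ induces a metric $\la\vp\ra$ on the pairing, compatibly with isomorphisms and base change. We need three standard properties \cite{Del87,Zha96,Mor99}. First, the metric induced by the Fubini-Study metric of $\cO(1)$ is continuous on the base. Second, on a single fibre,
\begin{equation}\label{e-change}
\la\vp\ra-\la\vp'\ra=\sum_{j=0}^n\int_X(\vp-\vp')\,\omega_\vp^j\wedge\omega_{\vp'}^{n-j}.
\end{equation}
This defines $\la\vp\ra$ for every continuous psh metric $\vp$, with products in the sense of Bedford-Taylor \cite{BT82}. Third, for a smooth metric on a smooth family $\pi$ we have $dd^c\la\vp\ra=\pi_*(dd^c\vp)^{n+1}$.

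For a continuous psh metric $\vp$ on $-K_{X_z}$, the \emph{Ding functional}
\[
D(\vp)=-\la\vp\ra-(n+1)V\log\Big(\frac1V\int_{X_z}e^{-\vp}\Big)
\]
is a metric on the line $\lambda_\CM|_z$. It is unchanged if a constant is added to $\vp$. We call $\vp$ \emph{K\"ahler-Einstein} if $\omega_\vp^n=e^{-\vp}$. In that case $D(\vp)=-\la\vp\ra$.

If $X$ is smooth, $\vp_0$ is a smooth metric of positive curvature and $0<\beta\le1$, we also consider the equation
\begin{equation}\label{e-tw}
\omega_\vp^n=e^{-\beta\vp-(1-\beta)\vp_0}
\end{equation}
and the functional
\[
D_\beta(\vp)=-\la\vp\ra-\frac{(n+1)V}{\beta}\log\Big(\frac1V\int_Xe^{-\beta\vp-(1-\beta)\vp_0}\Big).
\]
A solution of \eqref{e-tw} satisfies $\Ric(\omega_\vp)=\beta\omega_\vp+(1-\beta)\omega_{\vp_0}$ and $D_\beta(\vp)=-\la\vp\ra$.

\begin{thm}\label{t-KE}
\ \begin{enumerate}
\item A $\QQ$-Fano variety with a K\"ahler-Einstein metric is K-polystable \cite{Ber16}.
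\item On a K-semistable Fano manifold, \eqref{e-tw} has a smooth solution for every $\beta\in(0,1)$ \cite{Li17,Sze11}.
\item K\"ahler-Einstein metrics on a $\QQ$-Fano variety minimize $D$, and solutions of \eqref{e-tw} minimize $D_\beta$ \cite{Bern15,BBEGZ19,BBJ21}.
\end{enumerate}
\end{thm}

\section{Consequences of the partial $C^0$-estimate}\label{s-C0}

\begin{defn}
Let $\frac12\le\beta\le1$. A \emph{$\beta$-pair} $(X,\vp)$ consists of a manifold $X$ parametrized by $Z^\circ$ and a smooth metric $\vp$ on $-K_X$ such that $\omega=\omega_\vp$ is K\"ahler and $\Ric(\omega)\ge\beta\omega$. Let $s=(s_1,\dots,s_N)$ be a basis of $H^0(X,-mK_X)$ which is orthonormal for the $L^2$-norm of $m\vp$ and $\omega^n$. We call the Hilbert point of the embedding by $s$ a \emph{Bergman point} of the pair, and we put $\rho=\sum_a|s_a|^2_{m\vp}$.
\end{defn}

The Bergman points of a pair lie in the $G$-orbit of $X$. They and $\rho$ are unchanged if a constant is added to $\vp$. By Theorem \ref{t-KE}(2), every manifold parametrized by $Z^\circ$ underlies a $\beta$-pair for each $\beta<1$.

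From now on, $C$ denotes constants which do not depend on the pair or on $\beta$. The lower Ricci bound and the fixed volume give uniform bounds for the diameter and the Sobolev constant, and a uniform lower bound for the Green function \cite[Section 3]{BM87}. Moser iteration, for which only the lower Ricci bound is needed, gives
\begin{equation}\label{e-moser}
\sup|\sigma|+\sup|\nabla\sigma|\le C_k\|\sigma\|_{L^2}\qquad\text{for }\sigma\in H^0(X,-kK_X);
\end{equation}
see \cite[Proposition 2.1]{DS14} and \cite{JWZ17}.

The next theorem is due to Donaldson-Sun \cite{DS14} for two-sided Ricci bounds and to Liu-Sz\'ekelyhidi \cite[Theorems 1.1 and 1.2]{LS22} in general. We state it for embeddings by orthonormal bases, which is the form in which it is proved (see \cite[Section 4]{DS14}).

\begin{thm}\label{t-C0}
For $m$ sufficiently divisible, $C^{-1}\le\rho\le C$ for all $\frac12$-pairs. Every sequence of such pairs, with Bergman points $z_i$, has a subsequence with the following properties. The manifolds have a Gromov-Hausdorff limit, the embeddings converge to a homeomorphism of this limit onto a normal projective variety $X\subset\PP^{N-1}$, and $z_i$ converges to the Hilbert point of $X$.
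\end{thm}

Let $Q$ be a homogeneous polynomial of degree $k\in\{1,d\}$. Since $|Q(s)|=\rho^{k/2}|Q|_\FS$, we get from \eqref{e-moser} and the bounds on $\rho$ that
\begin{equation}\label{e-norms}
C^{-1}\|Q(s)\|_{L^2}\le\sup_X|Q|_\FS\le C\|Q(s)\|_{L^2}.
\end{equation}
For $k=1$, this shows that the limit in Theorem \ref{t-C0} lies in no hyperplane. For $k=d$, it gives the following.

\begin{lem}\label{l-dist}
If $z$ is the Bergman point defined by $s$, then $\mathrm{dist}(Q,I_d(z))\le C\|Q(s)\|_{L^2}$ for every $Q$ of degree $d$.
\end{lem}

\begin{proof}
Otherwise there are Bergman points $z_i$ and unit vectors $Q_i\perp I_d(z_i)$ with $\sup_{X_{z_i}}|Q_i|_\FS\to0$. Along a subsequence, $z_i\to z$ with $X_z$ normal, and $Q_i$ tends to a unit vector $Q\perp I_d(z)$ which vanishes at every point of $X_z$. This is impossible, since $X_z$ is reduced.
\end{proof}

We now come to the main result of this section.

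\begin{prop}\label{p-limit}
Let $z_i$ be Bergman points of $\beta_i$-pairs $(X_i,\vp_i)$ with $\beta_i\to1$. Along a subsequence, $z_i$ converges to a point $z\in Z$, the variety $X_z$ has a K\"ahler-Einstein metric $\vp$, and $D(\vp_i)\to D(\vp)$ in any local trivialization of $\lambda_\CM$.
\end{prop}

\begin{proof}
Pass to a subsequence as in Theorem \ref{t-C0}, with limit $X=X_z$. Write $\omega_i=\omega_{\vp_i}$ and $\alpha=\frac1m\omega_\FS$. The universal family over $\Hilb$ is smooth at the points of $X^\reg$. Hence a small ball in $X^\reg$ is identified holomorphically with nearby open subsets of the $X_i$. Convergence on $X^\reg$ will refer to these charts.

\emph{Step 1: the two volume forms are close.} Write $\omega_i^n=e^{f_i}e^{-\vp_i}$, and add a constant to $\vp_i$ so that $\min f_i=0$. The Ricci bound says that $dd^cf_i\le(1-\beta_i)\omega_i$. Green's formula at a minimum point of $f_i$ therefore gives $\int f_i\,\omega_i^n\le C(1-\beta_i)$. As $0\le1-e^{-f_i}\le f_i$, we obtain
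\begin{equation}\label{e-TV}
e^{-\vp_i}\le\omega_i^n,\qquad\int_{X_i}\big(\omega_i^n-e^{-\vp_i}\big)\longrightarrow0 .
\end{equation}

\emph{Step 2: the potentials converge.} We have $\omega_i=\alpha+dd^c\psi_i$ with $\psi_i=-\frac1m\log\rho_i$. By \eqref{e-moser} and Theorem \ref{t-C0}, the $\psi_i$ are uniformly bounded and uniformly Lipschitz for $\omega_i$. Apply the Arzel\`a-Ascoli theorem on the Gromov-Hausdorff limit, which is homeomorphic to $X$. Along a subsequence we get a continuous function $\psi$ on $X$ such that $\psi_i(x_i)\to\psi(x)$ whenever $x_i\to x$ in $\PP^{N-1}$.

Thus $\omega=\alpha+dd^c\psi$ is positive. By Bedford-Taylor theory, $\omega_i^j\wedge\alpha^{n-j}\to\omega^j\wedge\alpha^{n-j}$ weakly on $X^\reg$. Since $\psi$ is bounded, the limit has mass $V$ on $X^\reg$, as one sees on a resolution. This is also the mass of each $\omega_i^j\wedge\alpha^{n-j}$. So no mass escapes to the singular set, and
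\begin{equation}\label{e-energy}
\int_{X_i}\psi_i\,\omega_i^j\wedge\alpha^{n-j}\longrightarrow\int_X\psi\,\omega^j\wedge\alpha^{n-j},\qquad 0\le j\le n.
\end{equation}

\emph{Step 3: the limit is K\"ahler-Einstein.} The orthonormal basis gives an isomorphism $\cO(1)\cong-mK_{X_i}$, that is, a nowhere vanishing section $\tau_i$ of $\cO(1)\otimes K_{X_i}^m$. Using the Fubini-Study metric on $\cO(1)$, we view $|\tau_i|^{2/m}$ as a volume form. Then
\[
e^{-\vp_i}=e^{-\psi_i}|\tau_i|^{2/m}.
\]
By \eqref{e-TV}, the integrals $\int|\tau_i|^{2/m}$ are bounded. By the sub-mean value inequality and Montel's theorem, a subsequence of $\tau_i$ converges locally uniformly on $X^\reg$ to a holomorphic section $\tau$. Passing to the limit in \eqref{e-TV} gives
\[
\omega^n=e^{-\psi}|\tau|^{2/m}\quad\text{on }X^\reg .
\]
In particular $\tau\not\equiv0$. As $X^\reg$ is connected, $\tau$ has no zeros, by Hurwitz's theorem. Since $X$ is normal, $-mK_X\cong\cO(1)$. Since $|\tau|^{2/m}$ has finite mass, $X$ is klt \cite[Lemma 3.2]{BBEGZ19}.

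So $X$ is a $\QQ$-Fano variety, and $e^{-\vp}:=e^{-\psi}|\tau|^{2/m}$ defines a K\"ahler-Einstein metric on it. By Theorem \ref{t-KE}(1), $X$ is K-polystable. It lies in no hyperplane, and $h^0(-mK_X)=N$ by Kawamata-Viehweg vanishing. Hence it is embedded by $|-mK_X|$, and $z\in Z$.

\emph{Step 4: the Ding functionals converge.} Over a neighborhood of $z$ in $Z^*$, fix a generator $\tau^0$ of $\cO(1)\otimes K_{\cX/Z^*}^m$, and put $e^{-\vp_\FS}=|\tau^0|^{2/m}$. On the fibres we have $\tau_i=a_i\tau^0$ and $\tau=a\tau^0$ with nonzero constants, and $a_i\to a$ by Step 3. Therefore
\[
\vp_i-\vp_\FS=\psi_i-\tfrac2m\log|a_i|,\qquad\vp-\vp_\FS=\psi-\tfrac2m\log|a|.
\]
Now \eqref{e-change}, \eqref{e-energy} and the continuity of $\la\vp_\FS\ra$ give $\la\vp_i\ra\to\la\vp\ra$. Finally, $\int e^{-\vp_i}\to V=\int e^{-\vp}$ by \eqref{e-TV}.
\end{proof}

Let $\cK$ be the set of all limits of sequences $z_i$ as in Proposition \ref{p-limit}. It is closed in $\Hilb$ by a diagonal argument. So $\cK$ is a compact subset of $Z$, and it consists of K\"ahler-Einstein varieties. Moreover
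\begin{equation}\label{e-onto}
q(\cK)=\oM .
\end{equation}
Indeed, $q(Z^\circ)$ is dense, so every $p\in\oM$ is a limit of points $q(z_i)$ with $z_i\in Z^\circ$. Moving $z_i$ within its orbit, we may take it to be a Bergman point of a $\beta_i$-pair with $\beta_i\to1$. Proposition \ref{p-limit} then gives a point of $\cK$ over $p$.

\section{Descending the CM line bundle and its metric}\label{s-descend}

By \eqref{e-onto} and Theorems \ref{t-moduli} and \ref{t-KE}(1), every closed orbit in $Z^*$ meets $\cK$. So if $z$ has closed orbit, then $X_z$ has a K\"ahler-Einstein metric $\vp_{\rm KE}$. By Theorem \ref{t-KE}(3),
\begin{equation}\label{e-u}
u:=\min D=-\la\vp_{\rm KE}\ra
\end{equation}
is a metric on $\lambda_\CM|_z$ which does not depend on the choice of $\vp_{\rm KE}$. It is therefore preserved by isomorphisms.

In particular, the stabilizer $G_z$ acts on $\lambda_\CM|_z$ by an algebraic character of absolute value one. Such a character is trivial on the identity component. The stabilizers form a group scheme of finite type over $Z^*$, so their numbers of components are bounded. Hence all stabilizers of closed orbits act trivially on the fibres of a fixed multiple of $\lambda_\CM$. By Kempf's descent lemma (\cite[Theorem 2.3]{DN89}, \cite[Theorem 10.3]{Alp13}), there is a $\QQ$-line bundle $\Lambda_\CM$ on $\oM$ with $q^*\Lambda_\CM=\lambda_\CM$ equivariantly.

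Formula \eqref{e-u} now defines a metric $u$ on $\Lambda_\CM$. We set $h_\DP=e^{-u}$; this is the metric of \cite{LWX18}. We fix local generators of $\Lambda_\CM$, and so regard $u$, $D(\vp)$ and $D_\beta(\vp)$ as numbers. For a manifold $X$ parametrized by $Z^\circ$, we write $[X]$ for its image in $\oM$.

\begin{prop}\label{p-cont}
If $(X_i,\vp_i)$ are $\beta_i$-pairs with $\beta_i\to1$ and $[X_i]\to p$, then $D(\vp_i)\to u(p)$. Moreover, $u$ is continuous on $\oM$.
\end{prop}

\begin{proof}
By Proposition \ref{p-limit}, every subsequence has a further subsequence whose Bergman points converge to a K\"ahler-Einstein point $z$, with $D(\vp_i)\to D(\vp_{\rm KE})$. The orbit of $z$ is closed and $q(z)=p$, so this limit is $u(p)$. This proves the first claim.

Let $p_i\to p$ in $\oM$. Since $q(Z^\circ)$ is dense, the first claim applied at $p_i$ gives a $\beta_i$-pair $(X_i,\vp_i)$ with
\[
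1-\beta_i<\tfrac1i,\qquad \mathrm{dist}([X_i],p_i)<\tfrac1i,\qquad|D(\vp_i)-u(p_i)|<\tfrac1i ,
\]
where $\mathrm{dist}$ is any distance inducing the topology of $\oM$. The first claim applied at $p$ now gives $u(p_i)\to u(p)$.
\end{proof}

\section{Strict positivity of the Weil-Petersson current}\label{s-WP}

Let $\cX\to\Delta$ be the family induced by a holomorphic map $\Delta\to Z^\circ$. Let $\vp$ be a smooth metric on $-K_{\cX/\Delta}$ whose curvature restricts to a K\"ahler form $\omega$ on each fibre $X_t$. In local coordinates $(w^1,\dots,w^n,t)$, put
\[
v=\partial_t-\vp^{\bar lk}\vp_{t\bar l}\,\partial_k,\qquad A=\db v|_{X_t},\qquad c=(\partial\db\vp)(v,\bar v).
\]
Thus $v$ is the lift of $\partial_t$ which is orthogonal to the fibres for $\partial\db\vp$, and $A$ represents the Kodaira-Spencer class. Norms on $X_t$ are taken with the metric tensor $\vp_{j\bar k}$ and the volume form $\omega^n$, and $\|\cdot\|$ is the $L^2$-norm.

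\subsection{The curvature formula}

\begin{lem}\label{l-curv}
Suppose that $\vp$ solves \eqref{e-tw} on each fibre, where $\vp_0$ is a smooth metric on $-K_{\cX/\Delta}$ with $dd^c\vp_0\ge0$ on $\cX$. Then
\[
-\partial_t\partial_{\bar t}\la\vp\ra\ge(n+1)\|A\|^2 .
\]
If $\beta=1$, then equality holds and $A$ is harmonic.
\end{lem}

\begin{proof}
At a given point, choose coordinates which are normal on the fibre. After a substitution $w\mapsto w+at$, we also have $\vp_{t\bar l}=0$ at that point. There $v=\partial_t$ and $A^k_{\bar j}=-\vp_{t\bar k\bar j}$. Put $F=\log\det(\vp_{j\bar k})$, and let $\Box=\vp^{\bar kj}\partial_j\partial_{\bar k}$. Differentiating $F$ and $c=\vp_{t\bar t}-\vp^{\bar lk}\vp_{t\bar l}\vp_{k\bar t}$ gives
\begin{align*}
F_{t\bar t}&=\sum\vp_{j\bar jt\bar t}-\sum|\vp_{tj\bar k}|^2,\\
\Box c&=\sum\vp_{j\bar jt\bar t}-\sum|\vp_{tj\bar k}|^2-\sum|\vp_{t\bar j\bar k}|^2 .
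\end{align*}
By \eqref{e-tw}, $F=-\beta\vp-(1-\beta)\vp_0$ up to a constant. Hence
\[
\Box c+|A|^2=(\partial\db F)(v,\bar v)=-\beta c-(1-\beta)(\partial\db\vp_0)(v,\bar v)\le-\beta c .
\]
Integrating over the fibre, we get $-\int c\,\omega^n\ge\beta^{-1}\|A\|^2$, with equality if $\beta=1$. On the other hand, the curvature formula for the Deligne pairing reads $\partial_t\partial_{\bar t}\la\vp\ra=(n+1)\int c\,\omega^n$. This gives the inequality and the case of equality.

If $\beta=1$, then in the same coordinates $\sum_j\partial_jA^k_{\bar j}=-F_{t\bar k}=\vp_{t\bar k}=0$. So $\db^*A=0$, and $A$ is harmonic.
\end{proof}

\subsection{The speed of the Hilbert point}

The following estimate is the heart of the proof.

\begin{lem}\label{l-lift}
Suppose that $(X_0,\vp)$ is a $\frac12$-pair. Then there is a holomorphic map $\gamma$ from a neighborhood of $0\in\Delta$ to $Z^\circ$ such that $X_{\gamma(t)}\cong X_t$, the point $\gamma(0)$ is a Bergman point of $(X_0,\vp)$, and
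\[
|\gamma'(0)|_{\Gr}\le C\|A\|_{L^2(X_0)} .
\]
The constant $C$ is independent of the family and of $\vp$.
\end{lem}

\begin{proof}
Extend an orthonormal basis of $H^0(X_0,-mK)$ to holomorphic sections $s_1,\dots,s_N$ of $-mK_{\cX/\Delta}$. Let $\nabla$ be the Chern connection of $m\vp$, and put
\[
\sigma_a=\nabla_vs_a|_{X_0}=\big(v(s_a)-m\,v(\vp)s_a\big)|_{X_0}.
\]
Replacing $s_a$ by $s_a-t\sum_bc_{ab}s_b$ changes $\sigma_a$ by $-\sum_bc_{ab}s_b$. So we may assume that each $\sigma_a$ is orthogonal to $H^0(X_0,-mK)$. Let $\gamma(t)$ be the Hilbert point of the embedding of $X_t$ by $s=(s_a)$.

Since $(\partial\db\vp)(v,\partial_{\bar j})=0$, we have $\partial_{\bar j}\sigma_a=A^k_{\bar j}\nabla_ks_a$. Since $\Ric(\omega)\ge0$, H\"ormander's estimate and then \eqref{e-moser} give
\begin{equation}\label{e-horm}
\|\sigma_a\|^2\le\frac1m\|\db\sigma_a\|^2\le\frac1m\sup|\nabla s_a|^2\,\|A\|^2\le C\|A\|^2 .
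\end{equation}

Let $P\in I_d(\gamma(0))$ be a unit vector, and extend it to a holomorphic family $P_t\in I_d(\gamma(t))$. As a tangent vector to $\Gr$, $\gamma'(0)$ is the linear map which sends $P$ to the class of $\dot P=\partial_tP_t|_{t=0}$ modulo $I_d(\gamma(0))$. Applying $\nabla_v$ to the identity $P_t(s)=0$ gives
\[
\dot P(s)=-\sum_a\frac{\partial P}{\partial x_a}(s)\,\sigma_a\qquad\text{on }X_0 .
\]
The $s_a$ are uniformly bounded, so $\|\dot P(s)\|\le C\|A\|$ by \eqref{e-horm}. By Lemma \ref{l-dist}, $\mathrm{dist}(\dot P,I_d(\gamma(0)))\le C\|A\|$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{t-strict} and \ref{t-metric}}

\begin{proof}[Proof of Theorem \ref{t-strict}]
Let $U_0$ be an affine neighborhood of the given point on which a multiple of $\Lambda_\CM$ is trivial. Take $g$ as in Lemma \ref{l-coord}, and a neighborhood $U\Subset U_0$ of the point. We show that $u-\varepsilon|g|^2$ is psh on $U$ for some $\varepsilon>0$. The theorem then follows by rescaling $g$.

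\emph{Step 1: a uniform bound for $dg$.} Cover the compact set $\cK\cap q^{-1}(\overline U)$ by finitely many open subsets of $\Gr$, on each of which $g\circ q$ has a holomorphic extension with bounded differential. There is $\beta_0\in[\frac12,1)$ such that their union contains every Bergman point of every $\beta_0$-pair $(X,\vp)$ with $[X]\in U$. Otherwise Proposition \ref{p-limit} would produce a point of $\cK\cap q^{-1}(\overline U)$ outside the union.

\emph{Step 2: the twisted metrics.} Consider any holomorphic disk $\Delta\to Z^\circ\cap q^{-1}(U)$, with family $\cX\to\Delta$, and put $h(t)=g([X_t])$. Choose an isomorphism $-mK_{\cX/\Delta}\cong\cO(1)$, and let $\vp_0$ be the resulting Fubini-Study metric on $-K_{\cX/\Delta}$. Then $dd^c\vp_0$ is semipositive on $\cX$ and positive on the fibres. For $\beta_0\le\beta<1$, let $u_\beta(t)$ be the minimum of $D_\beta$ on $X_t$.

Fix $t_0\in\Delta$, and solve \eqref{e-tw} on $X_{t_0}$ by Theorem \ref{t-KE}(2). Since $\Ric(\omega)>\beta\omega$, the first positive eigenvalue of $-\Box$ exceeds $\beta$. So the linearization $\Box+\beta$ is invertible, and the implicit function theorem extends the solution to a smooth family of solutions $\vp$ near $t_0$. By Theorem \ref{t-KE}(3), $u_\beta=-\la\vp\ra$ there.

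Take $\gamma$ from Lemma \ref{l-lift}, centered at $t_0$. Then $h=g\circ q\circ\gamma$, so Step 1 gives $|h'(t_0)|\le C\|A\|$. By Lemma \ref{l-curv},
\[
\partial_t\partial_{\bar t}u_\beta(t_0)\ge(n+1)\|A\|^2\ge\varepsilon|h'(t_0)|^2 ,
\]
where $\varepsilon>0$ is independent of the disk, of $t_0$ and of $\beta$. Thus $u_\beta-\varepsilon|h|^2$ is subharmonic on $\Delta$.

\emph{Step 3: the limit $\beta\to1$.} Fix $t$, and let $\vp_\beta$ solve \eqref{e-tw} on $X_t$. By Proposition \ref{p-cont}, $D(\vp_\beta)\to u([X_t])$. H\"older's inequality gives
\[
u_\beta(t)=D_\beta(\vp_\beta)\ge D(\vp_\beta)-(n+1)V\,\frac{1-\beta}{\beta}\log\Big(\frac1V\int_{X_t}e^{-\vp_0}\Big),
\]
so $\liminf u_\beta(t)\ge u([X_t])$. Conversely, for each fixed $\beta'<1$, minimality gives
\[
\limsup_{\beta\to1}u_\beta(t)\le\lim_{\beta\to1}D_\beta(\vp_{\beta'})=D(\vp_{\beta'}).
\]
Letting $\beta'\to1$, we conclude that $u_\beta(t)\to u([X_t])$.

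The functions $u_\beta\le D_\beta(\vp_0)$ are locally uniformly bounded above. So the sub-mean value inequality passes to the limit by Fatou's lemma. Hence the continuous function $(u-\varepsilon|g|^2)\circ q$ is psh on $Z^\circ\cap q^{-1}(U)$. By \eqref{e-onto}, Lemma \ref{l-psh} applies to $q:q^{-1}(U)\to U$, and $u-\varepsilon|g|^2$ is psh on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-metric}]
We constructed $(\Lambda_\CM,h_\DP)$ and proved continuity in Section \ref{s-descend}. By Theorem \ref{t-strict}, $\omega_\WP=dd^cu$ is positive.

It remains to identify $\omega_\WP$ on $\mM$. Consider a family of Fano manifolds over a disk with smoothly varying K\"ahler-Einstein metrics $\vp$. By \eqref{e-u}, $u([X_t])=-\la\vp\ra$. By Lemma \ref{l-curv} with $\beta=1$, the pull-back of $\omega_\WP$ to the disk is
\[
-\pi_*(dd^c\vp)^{n+1}=(n+1)\|A\|^2\,dd^c|t|^2,
\]
where $A$ is the harmonic representative of the Kodaira-Spencer class. This is the Weil-Petersson form of the family \cite{FS90}, with the normalization of \cite{LWX18}. The Weil-Petersson current of $\mM$ is defined by these forms, so $\omega_\WP$ extends it. Since $u$ is continuous, the extension puts no mass on nowhere dense analytic subsets.
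\end{proof}

\section{Projectivity of $\oM$}\label{s-proj}

\begin{proof}[Proof of Theorem \ref{t-ample}]
Let $Y\subset\oM$ be an irreducible closed subvariety of dimension $k>0$, and let $Y'\to Y$ be a resolution. Since $h_\DP$ is continuous with positive curvature, Bedford-Taylor theory gives
\[
\Lambda_\CM^k\cdot Y=\int_{Y'}\omega_\WP^k,
\]
where $\omega_\WP^k$ is a positive measure. Take $U$ and $g$ as in Theorem \ref{t-strict}, at a point of $Y$. Over $U$ we have $\omega_\WP^k\ge(dd^c|g|^2)^k$. The right-hand side has positive mass on $Y'$, because $g|_{Y\cap U}$ has finite fibres and so is generically an immersion. Thus $\Lambda_\CM^k\cdot Y>0$. By the Nakai-Moishezon criterion \cite[Theorem 3.11]{Kol90}, $\Lambda_\CM$ is ample.

Finally, $\mM$ is a good quotient of the smooth open set $q^{-1}(\mM)\subset Z^\circ$, so it is normal, and $\nu$ is an isomorphism over it. As $\nu$ is finite, $\nu^*\Lambda_\CM$ is ample. Its large Cartier multiples therefore embed $\oM^{\rm n}$, and with it the open subset $\mM$.
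\end{proof}

\end{document}
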